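# On the relative succinctness of atoms of dependency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück and Vilander proved that the atoms of dependence, exclusion, inclusion, anonymity and independence need exponentially long formulas in the existential fragment of propositional team logic. They asked whether these lower bounds survive when other atoms are added. We determine the exact exponential growth rate for every atom over every set of these atoms. The extensions fall into five succinctness classes, ordered as a pentagon. Dependence and inclusion atoms together define all atoms polynomially. Pure independence atoms give a quadratic saving, and no more: the $n$-ary dependence atom then has length $2^{n/2+o(n)}$. Without additional atoms, we obtain bounds that are tight up to a constant factor for dependence, independence and, in a wide range of arities, anonymity.

## 1. Introduction

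In *team semantics*, a formula is evaluated on a set of assignments, called a *team*. The idea is due to Hodges [Hod97], and Väänänen [Vää07] used it to make functional dependence an atomic formula. Atoms of *independence* [GV13], *inclusion* and *exclusion* [Gal12], and *anonymity* (see [Rön18]) followed. In the first-order setting, several of them define one another. For example, Galliani [Gal12] showed that inclusion and exclusion together have the power of conditional independence. His translations introduce quantified variables.

Propositional team logic has no quantifiers. On the other hand, its *existential fragment*, in which Boolean negation occurs only in literals, already defines every team property [YV17]. Adding atoms to this fragment can therefore only affect succinctness.

Lück and Vilander [LV19] proved exponential lower bounds for all the atoms in the existential fragment, and polynomial upper bounds under unrestricted negation. They left two problems open. The first is to compare the atoms with each other, for instance to decide whether inclusion remains hard when dependence atoms are available. The second is to find a bound for the anonymity atom that is tight in the lengths of both its tuples.

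The main tools for such lower bounds are formula size games and notions of dimension. Upper dimension was applied to succinctness by Hella et al. [HLSV14]; see [HS15] for modal inclusion atoms. Hella, Luosto and Väänänen [HLV24] developed it into a theory that yields first-order arity hierarchies. Häggblom, Hirvonen and Väänänen [HHV25] used that theory to count how many propositional atoms of lower arity are needed to express a given atom. Here the available atoms may have any arity and, as in [LV19], arbitrary purely propositional arguments.

| Atom | $\mathsf O$ | $\mathsf D$ | $\mathsf U$ | $\mathsf I$ | $\mathsf C$ |
|---|---|---|---|---|---|
| ${=}(\vec p;\vec q)$ | $\Theta(m2^n)$ | poly | $\Theta(m2^n)$ | $2^{n/2}$ † | poly |
| $\vec p\mid\vec q$ | $2^n$ | poly | $2^n$ | $2^{n/2}$ † | poly |
| $\vec p\subseteq\vec q$ | $2^n$ | $2^n$ | poly | poly | poly |
| $\vec p\,\Upsilon\,\vec q$ | $2^n$ ‡ | $2^n$ ‡ | poly | poly | poly |
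| $\vec p\perp\vec q$ | $\Theta(2^{n+m})$ | $\Theta(2^{n+m})$ | $2^{\min(n,m)}$ | poly | poly |
| $\vec p\perp_{\vec r}\vec q$ | $\Theta(2^{n+m+k})$ | $\Theta(2^{n+m+k})$ | $2^{k+\min(n,m)}$ | $2^{k/2}$ † | poly |

**Table 1.** The length of a shortest definition. The tuples $\vec p,\vec q,\vec r$ consist of distinct variables and have lengths $n,m\ge1$ and $k\ge 0$, and $\nu$ is the total number of variables. An entry $2^e$ means between $\Omega(2^e)$ and $O(\nu2^e)$. With †, it means between $\Omega(2^e/\nu)$ and $2^{e+O(\sqrt{\nu\log\nu})}$. The entries ‡ are $\Theta(2^n)$ for $m\le2^{\varepsilon n}$, where $\varepsilon>0$ is an absolute constant.

**Contribution.** Let $\mathcal D\subseteq\{\mathrm{dep},\mid,\subseteq,\Upsilon,\perp,\perp_c\}$, where $\perp$ is pure and $\perp_c$ is conditional independence. Write $\mathrm{PL}[\mathcal D]$ for the existential fragment extended by the atoms in $\mathcal D$. We divide the 64 sets $\mathcal D$ into five classes:

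- $\mathsf O$: the empty set;
- $\mathsf D$: the non-empty subsets of $\{\mathrm{dep},\mid\}$;
- $\mathsf U$: the non-empty subsets of $\{\subseteq,\Upsilon\}$;
- $\mathsf I$: the subsets of $\{\subseteq,\Upsilon,\perp\}$ that contain $\perp$;
- $\mathsf C$: all other sets.

We order them by $\mathsf O<\mathsf D<\mathsf C$ and $\mathsf O<\mathsf U<\mathsf I<\mathsf C$.

**Theorem 1.1.** *For every $\mathcal D$, the shortest $\mathrm{PL}[\mathcal D]$-definitions of the atoms have the lengths in Table 1. Moreover, $\mathrm{PL}[\mathcal D]$ has a polynomial translation into $\mathrm{PL}[\mathcal D']$ if the class of $\mathcal D$ is at most that of $\mathcal D'$. Otherwise there is an exponential gap.*

The bounds of [LV19] for the existential fragment concern the first column. Theorem 1.1 solves their first problem with the optimal exponent in every case, and their second problem for $m\le2^{\varepsilon n}$.

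Section 2 fixes the notation. Section 3 proves the lower bounds by short extensions of the density and dimension methods. Section 4 gives the polynomial translations. Section 5 gives the exponential upper bounds other than †. Section 6, the main technical part, proves the upper bounds marked †.

## 2. Preliminaries

A *team* is a set of assignments $s\colon\Phi\to\{0,1\}$ over a finite domain $\Phi$. A *split* of $T$ is a pair of teams with union $T$. It is *strict* if the two teams are disjoint.

**Definition 2.1.** The *literals* are $\top,\bot,p,\neg p$ and their Boolean negations, written with $\sim$. Formulas of $\mathrm{PL}[\mathcal D]$ are built from literals and atoms in $\mathcal D$ by $\wedge,\sqcup,\vee,\dot\vee$. A formula without $\dot\vee$ is *lax*.

A team satisfies $\top,\bot,p$ or $\neg p$ if all its members do. The connectives $\sim,\wedge,\sqcup$ are Boolean negation, conjunction and disjunction. We have $T\models\varphi\vee\psi$ if $T_1\models\varphi$ and $T_2\models\psi$ for some split $(T_1,T_2)$ of $T$. For $\dot\vee$ the split must be strict.

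A *purely propositional* formula is built from $\top,\bot,p,\neg p$ by $\wedge$ and $\vee$. It holds in a team iff it holds classically in every member, and $\neg\alpha$ denotes its classical negation. We put $T_\alpha=\{s\in T:s(\alpha)=1\}$ and $T(\vec\alpha)=\{s(\vec\alpha):s\in T\}$. The *$\vec\gamma$-fibres* of $T$ are the non-empty sets $\{s\in T:s(\vec\gamma)=c\}$.

**Definition 2.2.** For tuples of purely propositional formulas, $T$ satisfies

- ${=}(\vec\alpha;\vec\beta)$ if $\vec\beta$ is constant on every $\vec\alpha$-fibre;
- $\vec\alpha\,\Upsilon\,\vec\beta$ if $\vec\beta$ is constant on no $\vec\alpha$-fibre;
- $\vec\alpha\mid\vec\beta$ if $T(\vec\alpha)\cap T(\vec\beta)=\emptyset$;
- $\vec\alpha\subseteq\vec\beta$ if $T(\vec\alpha)\subseteq T(\vec\beta)$;
- $\vec\alpha\perp\vec\beta$ if $T(\vec\alpha\vec\beta)=T(\vec\alpha)\times T(\vec\beta)$;
- $\vec\alpha\perp_{\vec\gamma}\vec\beta$ if every $\vec\gamma$-fibre satisfies $\vec\alpha\perp\vec\beta$.

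For exclusion and inclusion, the two tuples have equal length. Dependence and exclusion are downward closed. Inclusion and anonymity are closed under unions.

As in [LV19], $\varphi\equiv\psi$ means that the formulas agree on all teams over all domains containing their variables. In that case $\varphi$ *defines* $\psi$. The *length* $|\varphi|$ counts all symbols, including those in the arguments of atoms. A variable is one symbol.

We use the abbreviations
$$\mathsf E\alpha:=\top\vee({\sim}\bot\wedge\alpha),\qquad \alpha\hookrightarrow\varphi:=\neg\alpha\vee(\alpha\wedge\varphi),$$
$$\mathrm{con}(\vec\alpha):=\bigwedge_i(\alpha_i\sqcup\neg\alpha_i),\qquad \mathrm{var}(\vec\alpha):=\bigsqcup_i(\mathsf E\alpha_i\wedge\mathsf E\neg\alpha_i).$$
They state that $T_\alpha\neq\emptyset$, that $T_\alpha\models\varphi$, that $\vec\alpha$ is constant, and that $\vec\alpha$ is not constant. Equations and inequations between tuples denote the obvious purely propositional formulas. The tuple $(\delta\,?\,\vec\alpha:\vec\beta)$ has entries $(\delta\wedge\alpha_i)\vee(\neg\delta\wedge\beta_i)$. We let $\mathrm{Lit}(\vec\alpha)$ be the set of all $\alpha_i$ and $\neg\alpha_i$.

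**Proposition 2.3.** *Let $\varphi$ be lax, with variables among $\vec p$. Obtain $\varphi[\vec\alpha]$ by substituting $\alpha_i$ for $p_i$, where ${\sim}p_i$ becomes $\mathsf E\neg\alpha_i$ and ${\sim}\neg p_i$ becomes $\mathsf E\alpha_i$. Then $T\models\varphi[\vec\alpha]$ iff $T(\vec\alpha)$, regarded as a team over $\vec p$, satisfies $\varphi$.*

*Proof.* By induction. Images and preimages of splits under $s\mapsto s(\vec\alpha)$ are splits. ∎

All formulas in our upper bounds are lax. So it suffices to verify them over their own variables, and we may substitute into them.

Logarithms are to base 2. The *density* of $X\subseteq\{0,1\}^j$ is $|X|2^{-j}$. Finally, we recall the standard *fingerprints*. Identify $\{0,1\}^w$ with the field of $2^w$ elements. For a *seed* $e$ in this field and $z\in\{0,1\}^b$, put $\rho_e(z)=\sum_iz_ie^{i-1}$. Two distinct strings of length $b$ collide for fewer than $b$ seeds. Hence, if $2^w\ge d^2b$, any $d$ strings are mapped injectively by some seed. Each bit of $\rho_e(z)$ is a parity, so it has a purely propositional formula of length $O(b^2)$.

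## 3. Exponential lower bounds for atoms

We collect the lower bounds in one theorem. Pure independence is the case $k=0$.

**Theorem 3.1.** *The following are lower bounds for the length of $\mathrm{PL}[\mathcal D]$-definitions.*

1. *If $\mathcal D\subseteq\{\mathrm{dep},\mid\}$: $2^n$ for $\vec p\subseteq\vec q$, $2^{n+1}$ for $\vec p\,\Upsilon\,\vec q$, and $2^{n+m+k}$ for $\vec p\perp_{\vec r}\vec q$.*
2. *If $\mathcal D\subseteq\{\subseteq,\Upsilon\}$: $m2^n$ for ${=}(\vec p;\vec q)$, $2^n$ for $\vec p\mid\vec q$, and $2^{k+\min(n,m)}$ for $\vec p\perp_{\vec r}\vec q$.*
3. *If $\mathcal D\subseteq\{\subseteq,\Upsilon,\perp\}$: $\Omega(2^{n/2}/n)$ for ${=}(\vec p;\vec q)$ and $\vec p\mid\vec q$, and $2^{k/2}/(k+3)$ for $\vec p\perp_{\vec r}\vec q$.*

The proof of (1) allows arbitrary downward closed atoms. In the teams below, variables that do not occur in the target atom are set to $0$.

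### 3.1. Lower bounds via critical assignments

If $T\models\varphi$, call $s\in T$ *critical* if $T\setminus\{s\}\not\models\varphi$. The next lemma is the density argument of [LV19], with the observation that downward closed atoms contribute nothing.

**Lemma 3.2.** *If all atoms in $\varphi$ are downward closed, a team satisfying $\varphi$ has at most $|\varphi|$ critical assignments.*

*Proof.* By induction. A downward closed literal or atom has no critical assignment. A satisfiable literal with $\sim$ asserts the existence of an assignment of some kind, so it has at most one.

An assignment critical for a conjunction is critical for a conjunct. One critical for a Boolean disjunction is critical for each disjunct that holds. For $\vee$ and $\dot\vee$, fix a witnessing split. If $s$ is critical in neither part, deleting it from both gives a witnessing split of $T\setminus\{s\}$, which is strict if the original split is. ∎

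*Proof of Theorem 3.1(1).* In each of the following teams, the atom holds and every assignment is critical. For inclusion, take $\{(x,x+1\bmod2^n):0\le x<2^n\}$. For anonymity, take $\{0,1\}^n\times\{0^m,1^m\}$. For independence, take the full team. ∎

### 3.2. Lower bounds via unions

A *fooling set* for $\varphi$ is a set of teams satisfying $\varphi$ such that no union of two distinct members satisfies $\varphi$.

**Lemma 3.3.** *Let $\varphi\in\mathrm{PL}[\{\subseteq,\Upsilon,\perp\}]$ be lax, with $a$ occurrences of $\sqcup$ and $b$ occurrences of $\perp$. Let $\mathcal F$ be a fooling set whose teams have size at most $t$, and let $\Omega=\bigcup\mathcal F$. Then*
$$\log|\mathcal F|\le a+b\bigl(1+\sqrt t\,\log(|\Omega|+1)\bigr).$$

*Proof.* For each subformula $\psi$, we colour the teams $X\subseteq\Omega$ with $|X|\le t$ that satisfy $\psi$. We ensure that the union of two teams of the same colour satisfies $\psi$.

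One colour suffices for literals, inclusion atoms and anonymity atoms.

If $X\models\vec\alpha\perp\vec\beta$, then $|X(\vec\alpha)|\cdot|X(\vec\beta)|\le t$. Colour $X$ by a side with at most $\sqrt t$ values, together with the set of these values. This takes at most $2(|\Omega|+1)^{\sqrt t}$ colours. The union of two products with a common factor is a product, as required.

For $\wedge$, use pairs of colours. For $\vee$, fix a witnessing split of each team and use the colours of its parts. For $\sqcup$, record a true disjunct and the colour for it, which takes $c_1+c_2\le2c_1c_2$ colours. The members of $\mathcal F$ get distinct colours, and the bound follows. ∎

*Proof of Theorem 3.1(2) and (3).* By Lemma 3.4 below, we may assume that the defining formula $\varphi$ is lax. We use three fooling sets, each indexed by functions $f$.

- For dependence, take the graphs of all $f\colon\{0,1\}^n\to\{0,1\}^m$.
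- For exclusion, take $\{(xf(x),\,x\overline{f(x)}):x\in\{0,1\}^{n-1}\}$ for all $f\colon\{0,1\}^{n-1}\to\{0,1\}$. If $f(x)\ne f'(x)$, then $x0$ is a value of both tuples in the union.
- For independence, fix $1\le j\le\min(n,m)$. For $f\colon\{0,1\}^{k+j-1}\to\{0,1\}$, let $A_c=\{xf(cx):x\in\{0,1\}^{j-1}\}$ and take $\bigcup_c\{c\}\times A_c\times A_c$, padded with zeros. If $f(cx)\ne f'(cx)$, the union contains $(c,x0,x0)$ and $(c,x1,x1)$, but not $(c,x0,x1)$.

For (2), take $j=\min(n,m)$ and use $b=0$ and $|\varphi|>2a$.

For (3), take $j=1$, and in the dependence case let only the first bit of $f$ vary. Each fooling set now has $2^t$ teams of size $t$, with $|\Omega|=2t$. Here $t$ is $2^n$, $2^{n-1}$ or $2^k$. Lemma 3.3 gives $|\varphi|\ge a+b\ge\sqrt t/(\log t+3)$. ∎

### 3.3. From lax to strict lower bounds

Let $\varphi^*$ result from $\varphi$ by replacing each $\dot\vee$ with $\vee$. The relaxation argument of [LV19, Section 3.4] also works in the presence of atoms.

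**Lemma 3.4.** *If $\varphi$ defines an atom, then so does $\varphi^*$, and it is the same atom.*

*Proof.* Clearly $\varphi$ entails $\varphi^*$. For the converse, let $T\models\varphi^*$ have domain $\Phi$, and add a fresh variable for each occurrence of $\dot\vee$.

We claim that a team $X$ over the enlarged domain satisfies a subformula $\psi$ whenever $X{\restriction}\Phi\models\psi^*$ and $X$ is closed under changing the fresh variables belonging to $\psi$. Only splitting disjunctions need an argument. Take the preimages in $X$ of a witnessing split of $X{\restriction}\Phi$. For $\dot\vee$, distribute the assignments in their intersection according to the fresh variable of this occurrence. Both parts retain their projections and the closure needed for the induction.

Thus the team of all extensions of members of $T$ satisfies $\varphi$, and hence the atom. So $T$ satisfies the atom. ∎

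## 4. Polynomial upper bounds for atoms

**Theorem 4.1.** *There are lax definitions of polynomial length*

1. *of dependence by exclusion atoms, and conversely;*
2. *of inclusion by anonymity atoms, and conversely;*
3. *of anonymity by pure independence atoms;*
4. *of conditional independence by dependence and anonymity atoms;*
5. *of dependence and pure independence by conditional independence atoms.*

Part (5) is the known identity ${=}(\vec\alpha;\vec\beta)\equiv\vec\beta\perp_{\vec\alpha}\vec\beta$ [GV13], together with the case of an empty condition. For the other parts we use a device from [LV19]: two assignments that must be compared are told apart by a formula from a short list.

### Dependence and exclusion atoms

By definition, ${=}(\vec\alpha;\vec\beta)\equiv\bigwedge_j(\vec\alpha\beta_j\mid\vec\alpha\neg\beta_j)$. Conversely,
$$\vec\alpha\mid\vec\beta\ \equiv\ (\vec\alpha\ne\vec\beta)\wedge\bigwedge_{\delta\in\mathrm{Lit}(\vec\alpha)}{=}\bigl((\delta\,?\,\vec\alpha:\vec\beta);\delta\bigr).\tag{1}$$
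If a conjunct fails, then $s(\vec\alpha)=s'(\vec\beta)$ for some $s,s'$. Suppose in turn that $s(\vec\alpha)=s'(\vec\beta)$ and that the first conjunct holds. Then $s(\vec\alpha)\ne s'(\vec\alpha)$, so some $\delta$ is true in $s$ and false in $s'$. Its conjunct fails.

### Inclusion and anonymity atoms

We have $\vec\alpha\,\Upsilon\,\vec\beta\equiv\bigvee_j\vec\alpha\,\Upsilon\,\beta_j$ (see [Rön18] and [LV19, Section 4.1]). For a single formula $\beta$, the definitions give
$$\vec\alpha\,\Upsilon\,\beta\ \equiv\ \vec\alpha\beta\subseteq\vec\alpha\neg\beta\ \equiv\ \bot\sqcup\bigl((\vec\alpha\perp\beta)\wedge\mathrm{var}(\beta)\bigr).\tag{2}$$
This proves (3) and half of (2) in Theorem 4.1. For the other half, we prove a lemma that is also needed in Section 6.

A *query* is built by $\wedge$ and $\vee$ from purely propositional formulas and *lookups* $[\vec\alpha\in\vec\beta]$. It is evaluated classically at an assignment $s$ *over* a team $W$. The lookup is true if $s(\vec\alpha)\in W(\vec\beta)$.

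**Lemma 4.2.** *For every query $\pi$ and purely propositional $\delta$, there is a lax formula $\langle\pi\rangle_\delta$ of length $O(|\pi||\delta|)$ such that $T\models\langle\pi\rangle_\delta$ iff every $s\in T_\delta$ satisfies $\pi$ over $T_{\neg\delta}$. Its only atoms are anonymity atoms with a single formula on the right.*

*Proof.* Put $\langle\alpha\rangle_\delta:=\neg\delta\vee\alpha$ and
$$\langle[\vec\alpha\in\vec\beta]\rangle_\delta:=\neg\delta\vee\bigl((\delta\,?\,\vec\alpha:\vec\beta)\,\Upsilon\,\delta\bigr),$$
and let the translation commute with $\wedge$ and $\vee$.

For a lookup, the right part of a witnessing split contains $T_\delta$, and anonymity gives each member of $T_\delta$ a partner in $T_{\neg\delta}$. Conversely, $T_\delta$ together with these partners is a suitable right part.

For $\vee$, one direction holds because queries are monotone in $W$. For the other, divide $T_\delta$ according to the true disjunct and put $T_{\neg\delta}$ into both parts. The remaining cases are immediate. ∎

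Now $\vec\alpha\subseteq\vec\beta$ is equivalent to the conjunction of the formulas $\langle[\vec\alpha\in\vec\beta]\rangle_\delta$, where $\delta$ ranges over all $\alpha_i\wedge\neg\beta_i$ and $\neg\alpha_i\wedge\beta_i$. Indeed, an assignment that satisfies no such $\delta$ is its own witness. If it satisfies $\delta$, then every witness for it falsifies $\delta$.

### Independence atom

We use the familiar chain rule
$$\vec\alpha\perp_{\vec\gamma}\vec\beta\ \equiv\ \bigwedge_{i}\alpha_i\perp_{\vec\gamma\alpha_1\cdots\alpha_{i-1}}\vec\beta.\tag{3}$$
The direction from left to right is immediate. For the converse, let $s,s'$ agree on $\vec\gamma$, and put $s_0=s'$. The $i$-th conjunct, applied to $s$ and $s_{i-1}$, gives an assignment $s_i$ that agrees with $s$ on $\vec\gamma\alpha_1\cdots\alpha_i$ and with $s'$ on $\vec\beta$.

The following lemma therefore completes the proof of Theorem 4.1.

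**Lemma 4.3.** *For a single formula $\alpha$,*
$$\alpha\perp_{\vec\gamma}\vec\beta\ \equiv\bigwedge_{\zeta\in\mathrm{Lit}(\alpha)}\ \bigwedge_{\delta\in\mathrm{Lit}(\vec\beta)}\Bigl((\zeta\ne\delta)\ \vee\ {=}(\vec\gamma;\alpha)\ \vee\ \bigl(\neg\delta\wedge(\vec\gamma\vec\beta\,\Upsilon\,\alpha)\bigr)\Bigr).$$

*Proof.* Suppose the atom holds, and fix $\zeta,\delta$. Send the $\vec\gamma$-fibres with constant $\alpha$ to the second disjunct. In any other fibre, each value of $\vec\beta$ occurs with both values of $\alpha$. There, send the assignments satisfying $\neg\delta$ to the third disjunct, those satisfying $\delta\wedge\zeta$ to the second, and the rest to the first. This is a witnessing split.

Suppose the atom fails. Then there are $s,s'$ in one fibre such that no member of the fibre combines $s(\alpha)$ with $s'(\vec\beta)$. They differ on $\alpha$ and on $\vec\beta$, so we can choose $\zeta,\delta$ true in $s$ and false in $s'$. In a split for this conjunct, $s$ can only go to the second disjunct. Hence $s'$ goes to the third. There it has a partner with the missing combination of values, a contradiction. ∎

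## 5. Exponential upper bounds for atoms

### 5.1. Splitting into fibres

**Proposition 5.1.** *Without atoms, dependence and anonymity are definable in length $O(m2^n)$, inclusion and exclusion in length $O(n2^n)$, and $\vec p\perp_{\vec r}\vec q$ in length $O(2^{n+m+k})$. With inclusion or anonymity atoms, the last bound becomes $O(\nu2^{k+\min(n,m)})$.*

*Proof.* For inclusion and exclusion, use the formulas from [LV19],
$$\bigwedge_c\bigl((\vec p\ne c)\sqcup\mathsf E(\vec q=c)\bigr)\quad\text{and}\quad\bigwedge_c\bigl((\vec p\ne c)\sqcup(\vec q\ne c)\bigr).$$

For the other atoms, we split on one variable at a time (cf. [HHV25]). Put $\mathrm{Fib}_{()}\psi:=\psi$ and $\mathrm{Fib}_{p\vec u}\,\psi:=(p\wedge\mathrm{Fib}_{\vec u}\,\psi)\vee(\neg p\wedge\mathrm{Fib}_{\vec u}\,\psi)$. If $\emptyset\models\psi$, then $\mathrm{Fib}_{\vec p}\,\psi$ says that every $\vec p$-fibre satisfies $\psi$. It has length $O(2^n|\psi|)$.

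Dependence is $\mathrm{Fib}_{\vec p}\,\mathrm{con}(\vec q)$, and anonymity is $\mathrm{Fib}_{\vec p}(\bot\sqcup\mathrm{var}(\vec q))$. By (3),
$$\vec p\perp_{\vec r}\vec q\ \equiv\ \bigwedge_{i=1}^n\mathrm{Fib}_{\vec rp_1\cdots p_{i-1}}\bigl(\mathrm{con}(p_i)\sqcup(\vec q\,\Upsilon\,p_i)\bigr).$$
This has length $O(m2^{k+n})$, and by symmetry we may assume $n\le m$. We can replace the anonymity atoms by inclusion atoms using (2), or by their atom-free definitions of length $O(2^m)$. ∎

### 5.2. The anonymity atom

For dependence, the factor $m$ is necessary by Theorem 3.1. For anonymity, it can be removed.

**Theorem 5.2.** *There is $\varepsilon>0$ such that $\vec p\,\Upsilon\,\vec q$ has an atom-free definition of length $O(2^n)$ whenever $m\le2^{\varepsilon n}$.*

The idea is to handle many fibres with one test on $\vec q$. If $T$, $T_\beta$ and $T_{\neg\beta}$ have equally many values of $\vec p$, then $\beta$ varies on every fibre. We first construct formulas that count cheaply on suitably shaped sets.

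**Lemma 5.3.** *There is a constant $c_1$ with the following property. If $1\le j\le\lambda$ and $n\ge c_1\lambda$, then there are an integer $L\in[2^\lambda,2^{2\lambda}]$ and a lax atom-free formula $\xi$ of length $O(2^{j/2}L+n)$ such that:*

- *(a) $T\models\xi$ implies $|T(\vec p)|=L$;*
- *(b) every $P\subseteq\{0,1\}^n$ of density at least $2^{-j}$ has a subset $P'$ such that $T(\vec p)=P'$ implies $T\models\xi$.*

*Proof.* Threshold functions have monotone formulas of polynomial size [Val84]. For a tuple $\vec u$ of $b$ variables and $d\ge2$, take fingerprints with $d^2b\le2^w<2d^2b$. Apply the threshold formula for $d$ to the formulas $\mathsf E(\rho_e(\vec u)=v)$, $v\in\{0,1\}^w$, using $\sqcup$ for disjunction. Then take the Boolean disjunction over all $e$. The result $\mathrm{Count}_d(\vec u)$ says that $|T(\vec u)|\ge d$. Its length is at most $(db)^{c_0}$ for a constant $c_0\ge1$.

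Put $\lambda_0=0$ and
$$a_i=\Bigl\lceil\frac{j+\lambda_{i-1}}{4c_0}\Bigr\rceil,\qquad\lambda_i=\lambda_{i-1}+a_i,\qquad b_i=a_i+j+i.$$
Stop at the first $t$ with $\lambda_t\ge\lambda$, and let $L=2^{\lambda_t}$. Then $\lambda_t\le2\lambda$ and $b_i\le(4c_0+2)a_i$. So with $c_1=8c_0+4$, we can write $\vec p=\vec u\,\vec u_t\cdots\vec u_1$, where $\vec u_i$ has length $b_i$. Define $\xi_0:={\sim}\bot$,
$$\xi_i:=\mathrm{Count}_{2^{a_i}}(\vec u_i)\wedge\bigvee_{2^{a_i}\text{ copies}}\bigl(\mathrm{con}(\vec u_i)\wedge\xi_{i-1}\bigr),$$
and $\xi:=\mathrm{con}(\vec u)\wedge\xi_t$.

The formula $\xi_i$ says that there are exactly $2^{a_i}$ fibres of $\vec u_i$, each satisfying $\xi_{i-1}$. This gives (a). Moreover, $|\xi_i|\le2^{a_i}|\xi_{i-1}|+O(2^{(j+\lambda_{i-1})/2})$. Dividing by $2^{\lambda_i}$ and summing gives $|\xi_t|=O(2^{j/2}L)$.

For (b), let $P_0=P$. Let $P_i$ consist of the strings with at least $2^{a_i}$ extensions by $b_i$ bits in $P_{i-1}$. The extensions of all other strings contribute density at most $2^{a_i-b_i}=2^{-j-i}$ to $P_{i-1}$. By induction, $P_i$ has density at least $2^{-j-i}$. Choose a member of $P_t$, and then exactly $2^{a_i}$ extensions of each chosen string at each level. The resulting set is $P'$. ∎

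*Proof of Theorem 5.2.* We may assume that $n$ is large. Choose $m'=18m$ parities of $\vec q$ such that any two distinct values of $\vec q$ differ on at least a third of them. Random parities fail for a given non-zero difference with probability at most $\exp(-m)<2^{-m}$, so such a choice exists.

Let $i^*=\lceil\log\nu\rceil$ and $\lambda=2i^*+4$. For $1\le i\le i^*$, take $L^{(i)}$ and $\xi^{(i)}$ from Lemma 5.3 with $j=i+4$. For sufficiently small $\varepsilon$, the lemma applies and $m'L^{(i)}\le2^{n-i}/10$.

An *$i$-batch* consists of one formula
$$\bot\sqcup\bigl(\xi^{(i)}\wedge(\beta\hookrightarrow\xi^{(i)})\wedge(\neg\beta\hookrightarrow\xi^{(i)})\bigr)$$
for each chosen parity $\beta$. Since $L^{(i)}\ge\nu^2$, each of these has length $O(2^{i/2}L^{(i)})$.

Our formula is the splitting disjunction of $\lceil5\cdot2^{n-i}/(m'L^{(i)})\rceil$ many $i$-batches for each $i$, followed by $\lceil2^n/\nu\rceil$ copies of $\bot\sqcup(\mathrm{con}(\vec p)\wedge\mathrm{var}(\vec q))$. Its length is $O(2^n+\sum_i2^{n-i/2})=O(2^n)$. Each disjunct entails the atom by Lemma 5.3(a). By union closure, so does the whole formula.

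Conversely, let $T$ satisfy the atom. We assign its fibres to the disjuncts in order. Let $R$ be the set of values of $\vec p$ not yet assigned. We claim that $|R|\le2^{n-i}$ after the $i$-batches.

Suppose $|R|>2^{n-i}$ at the start of an $i$-batch. On each fibre, at least a third of the parities vary. Hence at least $m'/5$ parities each vary on at least $|R|/6$ of the remaining fibres. The batch receives at most $2^{n-i}/10$ fibres in total. So when the turn of one of these parities comes, it still varies on at least $2^{n-i-4}$ unassigned fibres. By Lemma 5.3(b), its disjunct can take $L^{(i)}$ of them.

The batch therefore removes at least $m'L^{(i)}/5$ values, and the claim follows by induction on $i$. The final copies take the remaining fibres one at a time. ∎

## 6. Upper bounds with pure independence atoms

**Theorem 6.1.** *The atom $\vec p\perp_{\vec r}\vec q$ has a lax $\mathrm{PL}[\{\perp\}]$-definition of length $2^{k/2+O(\sqrt{\nu\log\nu})}$. The atoms ${=}(\vec p;\vec q)$ and $\vec p\mid\vec q$ have such definitions of length $m2^{n/2+O(\sqrt{n\log n})}$.*

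The second statement follows from the first by Proposition 2.3, the identity ${=}(\vec p;\vec q)\equiv\bigwedge_jq_j\perp_{\vec p}q_j$, and (1).

We outline the proof of the first. The formula checks a small part of the team at a time. It stores a certificate for that part in a second part, by choosing a subteam. It must then verify that no storage cell holds both bits, which is a disjointness condition. A third part serves as workspace for this. If a product $Z_0\times Z_1$ avoids the diagonal, then $Z_0$ and $Z_1$ are disjoint. So one independence atom on $N$ assignments can check about $\sqrt N$ cells. The difficulty is that the team is arbitrary, so the cells must be addressed by hashing, and some of them will be missing.

We may assume that $\nu$ is large. Put $\ell=\lceil\sqrt{\nu\log\nu}\,\rceil$ and $t=\lceil2\nu/\ell\rceil$. A quantity is *small* if it is $2^{O(\ell)}$. In particular, $\nu^{O(t)}$ is small. A map is *cheap* if each output bit has a purely propositional formula of small length. We identify cheap maps with tuples of such formulas.

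A *word* is a string of $t$ blocks of $\ell$ bits. Shorter strings are padded with zeros. The *prefix tree* of a set of words has one level per block.

Write assignments as triples $(c,x,y)$ of values of $\vec r,\vec p,\vec q$. A team satisfies the atom iff it has the form $T=\bigcup_c\{c\}\times A_c\times B_c$. Its *weight* is then
$$K(T)=\sum_c\min(|A_c|,|B_c|).$$

### 6.1. Hash functions

The next two lemmas adapt standard ideas: blockwise extraction of randomness (cf. [CG88]), and retrieval of a function value as a sum of table entries (cf. [MWHC96, CKRT04]). They hold with a common small number $Q$, which we fix afterwards.

For a map $h$ into $\{0,1\}^j$, let $\mathrm{miss}(h,X)$ be the density of the complement of $h(X)$. Truncating the output of $h$ does not increase this quantity.

**Lemma 6.2.** *There are at most $Q$ types $\tau$, each with a length $|\tau|$ and with cheap maps $h_{\tau,e}$ from words to $\{0,1\}^{|\tau|}$, one for each seed $e\in\{0,1\}^\nu$, such that every non-empty set $X$ of words has a type $\tau$ with*
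$$|X|/Q\le2^{|\tau|}\le|X|\qquad\text{and}\qquad\sum_e\mathrm{miss}(h_{\tau,e},X)\le Q.$$

*Proof.* For $0\le d\le\ell$, choose independent random tables $g_{d,e}\colon\{0,1\}^\ell\to\{0,1\}^d$. Let $Y$ be a set of at least $3\nu2^d$ blocks. A table fails to map $Y$ onto $\{0,1\}^d$ with probability at most $2^d\exp(-3\nu)\le2^{-\nu-2}$. So the probability that $2^\ell$ or more seeds fail is at most $4^{-2^\ell}$. There are at most $2^{2^\ell}$ sets $Y$. Hence we can fix the tables so that each such $Y$ has fewer than $2^\ell$ failing seeds. For $d=0$, no seed fails on a non-empty set.

A type is a sequence $\tau=(d_1,\dots,d_t)\in\{0,\dots,\ell\}^t$. Put $|\tau|=\sum_jd_j$, and let $h_{\tau,e}$ apply $g_{d_j,e}$ to the $j$-th block. These maps are cheap.

Given $X$, prune its prefix tree level by level from the leaves upwards. At each level, round all numbers of children down to powers of two. Then keep only the nodes with the number that accounts for the most leaves. We obtain $X'\subseteq X$ in which every node of depth $j-1$ has exactly $D_j$ children, and
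$$|X'|=\prod_jD_j\ge|X|/(2\ell+2)^t.$$
Let $d_j$ be the largest $d\ge0$ with $3\nu2^d\le D_j$, or $0$ if there is none. Then $D_j/(6\nu)\le2^{d_j}\le D_j$, which gives the bounds on $2^{|\tau|}$.

Fix $e$ and an output $v_1\cdots v_t$. Walk down the tree of $X'$, choosing at step $j$ a child with table value $v_j$. If the output is missed, the walk stops at a node of some depth $j-1$ on whose children the seed $e$ fails. This node determines $v_1\cdots v_{j-1}$. So at most $D_j\cdots D_t$ outputs stop there.

Summing over all nodes and their failing seeds, we get at most $t2^\ell|X'|$ missed outputs. Division by $2^{|\tau|}$ gives the small bound $t2^\ell(6\nu)^t$. ∎

**Lemma 6.3.** *There is a small family $\mathcal G$ of cheap maps $g$ from words to $\{0,1\}^{|g|}$ with the following property. Let $X$ be a set of words with $Q|X|\le2^\lambda$, and let $\mathcal G_\lambda=\{g\in\mathcal G:|g|\le\lambda\}$. For each $g\in\mathcal G_\lambda$, let $S_g\subseteq\{0,1\}^{|g|}$ have density less than $1/Q$. Then every $f\colon X\to\{0,1\}$ can be written as*
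$$f(z)=\bigoplus_{g\in\mathcal G_\lambda}f_g(g(z)),$$
*where each $f_g\colon\{0,1\}^{|g|}\to\{0,1\}$ vanishes on $S_g$.*

*Proof.* For $(d_1,\dots,d_t)\in\{0,\dots,\ell\}^t$ and $e\in\{0,1\}^{2\ell}$, put the following map into $\mathcal G$. It replaces the $j$-th block by its fingerprint of length $w_j=d_j+\lceil\log(2t\ell)\rceil$, using the first $w_j$ bits of $e$ as seed.

Say that $g$ *isolates* $z\in X$ if no other member of $X$ has the same image. We show that, if $X\neq\emptyset$, some $g$ isolates at least $2^{|g|}/Q$ members.

Let $D_j(z)$ be the number of children of the ancestor of $z$ at depth $j-1$ in the prefix tree of $X$. A random walk from the root shows that $\sum_z\prod_jD_j(z)^{-1}=1$. Group the words by the sequence $d_j=\lceil\log D_j(z)\rceil$. Some group contributes at least $(\ell+1)^{-t}$ to the sum, so it has at least $2^{\sum d_j}/(2\ell+2)^t$ members.

For a member $z$ of this group and a random seed, the $j$-th block collides with one of its siblings with probability at most $2^{d_j}\ell/2^{w_j}\le1/(2t)$. If this happens at no level, then $z$ is isolated. So some seed isolates half of the group. This suffices, as $2^{|g|}\le2^{\sum d_j}(4t\ell)^t$.

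Now argue by induction on $|X|$, starting from zero functions. The map $g$ just found has $2^{|g|}\le Q|X|$, so it lies in $\mathcal G_\lambda$. It isolates more than $|S_g|$ words, so $g(z)\notin S_g$ for some isolated $z$. Represent $f$ on $X\setminus\{z\}$, and then adjust the entry $f_g(g(z))$. ∎

### 6.2. The workspace

A *grid of width $w$* is a family of pairs $(R_e,C_e)$ of cheap maps from assignments to $\{0,1\}^w$, indexed by $e\in\{0,1\}^\nu$.

**Lemma 6.4.** *There is a small set of grids with the following property. For every non-empty team $W$ satisfying the atom, one of these grids, of width $w$, admits sets $V_e\subseteq\{0,1\}^w$ such that*
$$V_e\times V_e\subseteq W(R_eC_e),\qquad\sum_e\bigl(1-|V_e|2^{-w}\bigr)\le5Q^22^{k/2},\qquad2^{w+k/2}\ge\frac{K(W)}{2Q^4}.$$

*Proof.* Write $W=\bigcup_c\{c\}\times A_c\times B_c$. Group the fibres by the types of $A_c$ and $B_c$ from Lemma 6.2. We obtain types $\tau,\tau'$ and a set $\Gamma$ of values $c$ having these types, with
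$$|\Gamma|\,2^a\ge K(W)/Q^3,\qquad\text{where }a=\min(|\tau|,|\tau'|).$$
Let $\tau''$ be the type of $\Gamma$, and let $u=\lfloor|\tau''|/2\rfloor$. Then $|\Gamma|/(2Q)\le2^{2u}\le|\Gamma|\le2^k$.

Truncate $h_{\tau,e}$ and $h_{\tau',e}$ to $a$ bits, giving $h_e$ and $h'_e$. Truncate $h_{\tau'',e}$ to $2u$ bits, and call its halves $h^1_e$ and $h^2_e$. Define
$$R_e(c,x,y)=h^1_e(c)\,h_e(x),\qquad C_e(c,x,y)=h^2_e(c)\,h'_e(y).$$
This grid depends only on the three types. Its width $w=u+a$ satisfies the last inequality, because $w+k/2\ge2u+a$.

Obtain $V_e$ from $\{0,1\}^w$ by deleting

- all strings beginning with the first half of a pair that $(h^1_e,h^2_e)$ misses on $\Gamma$;
- all $h_e^1(c)v$ with $c\in\Gamma$ and $v\notin h_e(A_c)$;
- all $h_e^2(c)v$ with $c\in\Gamma$ and $v\notin h'_e(B_c)$.

Given two surviving strings, the first rule supplies $c\in\Gamma$ matching their first $u$ bits. The other rules supply $x\in A_c$ and $y\in B_c$ matching the remaining bits. Thus $V_e\times V_e\subseteq W(R_eC_e)$.

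Summed over $e$, the first rule deletes density at most $2^uQ$. Each of the other two deletes at most $2^{-u}|\Gamma|Q\le2Q^22^u$. The total is at most $5Q^22^{k/2}$. ∎

### 6.3. Storing a function in a team

Let $\mu$ and $\omega$ be mutually exclusive purely propositional formulas of small length. The subteam $T_\mu$ is the store and $T_\omega$ is the workspace.

Put $\eta=1/(5\nu Q)$. Let $\kappa$ be the least number of bits that suffices to encode all pairs $(g,i)\in\mathcal G\times\{0,\dots,\nu\}$. Let $J$ be least with $2^J\ge5Q^22^{k/2}/\eta$, and put $Q'=2^{\kappa+2}Q^5$. Then $J=k/2+O(\ell)\le\nu$, and $Q'$ is small and independent of $\mu,\omega$. Strings in $\{0,1\}^J$ serve as seeds after padding.

A *scheme* consists of

- a number $0\le\lambda\le\nu$;
- a type $\tau$ with $|\tau|\ge\kappa+\lambda+1$;
- a seed $e_0$ among the first $\lceil2^{\kappa+1}Q/\eta\rceil$ seeds;
- a grid from Lemma 6.4 of width at least $\lambda-J$.

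The number of schemes is small. Fix one. We read the first $\kappa+\lambda+1$ bits of $h_{\tau,e_0}(s)$ as the *label*, the *address* and the *bit* of the assignment $s$.

A *cell* is a pair $(g,v)$ with $g\in\mathcal G_\lambda$ and $v$ a binary string of length at most $|g|$. A team $M$ *holds* $b$ in this cell if some member has label $(g,|v|)$, an address beginning with $v$, and bit $b$.

To cope with missing cells, we read the store along prefixes. For $a\in\{0,1\}^{|g|}$:

- $M$ *reads $1$* at $(g,a)$ if it holds $1$ in $(g,v)$ for every prefix $v$ of $a$;
- $M$ *reads $0$* at $(g,a)$ if it holds $0$ in $(g,v)$ for some prefix $v$ of $a$.

Prefixes include the empty string and $a$ itself. Finally, $M$ *gives* a word $z$ the value $b$ if there are bits $b_g$, for $g\in\mathcal G_\lambda$, with $\bigoplus_gb_g=b$ such that $M$ reads $b_g$ at $(g,g(z))$ for all $g$.

Holding a bit is expressed by a lookup, to whose two tuples we append $\top$ and $\mu$. Parity has formulas of quadratic size in its inputs and their negations. So for each tuple $\vec\alpha$ of variables, negated variables and constants that describes a word, there are queries $\mathrm{val}_0(\vec\alpha)$ and $\mathrm{val}_1(\vec\alpha)$ of small length with this meaning: $s$ satisfies $\mathrm{val}_b(\vec\alpha)$ over $T$ iff $T_\mu$ gives $s(\vec\alpha)$ the value $b$.

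**Lemma 6.5.** *Each scheme has a lax formula $\mathrm{Cons}\in\mathrm{PL}[\{\perp\}]$ of length $2^{k/2+O(\ell)}$ such that the following hold.*

- *(a) If $T\models\mathrm{Cons}$, then $T_\mu$ gives no word both values.*
- *(b) Suppose that $T_\omega$ satisfies the atom, and that $K(T_\omega)\ge N$ and $|T_\mu|\ge N$ for some $N\ge Q'$. Let $f\colon X\to\{0,1\}$, where $X$ is a set of at most $N/Q'$ words. Then there are a scheme and $M\subseteq T_\mu$ such that $T_{\neg\mu}\cup M\models\mathrm{Cons}$ and $M$ gives each $z\in X$ the value $f(z)$.*

*Proof.* The formula has one conjunct for each $g\in\mathcal G_\lambda$, $i\le|g|$ and $e\in\{0,1\}^{\min(i,J)}$. Let the purely propositional formula $\theta_b$ say that $\mu$ holds, the label is $(g,i)$, the address begins with $e$, and the bit is $b$.

If $i\le J$, the conjunct is $\neg\theta_0\sqcup\neg\theta_1$. Otherwise, let $\vec a$ be the address bits $J+1,\dots,i$, and let $R,C$ be $R_e,C_e$ truncated to $i-J$ bits. The conjunct is then $\neg\theta_0\sqcup\neg\theta_1\sqcup(\omega\vee\chi)$, where
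$$\chi:=\bigl(\omega\hookrightarrow((R\perp C)\wedge(R\ne C))\bigr)\ \wedge\ \langle[\vec a\top\in R\omega]\rangle_{\theta_0}\ \wedge\ \langle[\vec a\top\in C\omega]\rangle_{\theta_1}.$$
We eliminate the anonymity atoms by (2). Each conjunct has small length, so the total length is $2^{J+O(\ell)}$.

(a) It suffices to show that no cell holds both bits. For $i\le J$ this is immediate. Suppose that $i>J$ and that $(g,ev)$ holds both bits. Then $\omega\vee\chi$ holds, and its split discards only workspace assignments. In the remaining workspace, $v$ is a value of both $R$ and $C$. By independence, some assignment there has $R=C=v$. This contradicts $R\ne C$.

(b) *Choice of the scheme.* Let $\lambda$ be largest with $2^\lambda\le N/(2^{\kappa+1}Q^4)$. Then $Q|X|\le2^\lambda$. Take the type $\tau$ of $T_\mu$, and the grid and sets $V_e$ for $T_\omega$. Lemmas 6.2 and 6.4 give the required bounds on $|\tau|$ and on the width.

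By Lemma 6.2, we can choose $e_0$ with $\mathrm{miss}(h_{\tau,e_0},T_\mu)\le\eta2^{-\kappa-1}$. Then at most $\eta2^\lambda$ triples of label, address and bit are missing from $T_\mu$.

Call a cell $(g,v)$ *usable* if $T_\mu$ holds both bits in it and, in case $v=ev'$ with $|e|=J$ and $v'$ non-empty, $v'$ is a prefix of a member of $V_e$. Fix $g$ and $|v|$. The first condition fails for at most a fraction $\eta$ of the cells. By Lemma 6.4 and the choice of $J$, so does the second. In particular, the cell with the empty string is usable.

*Choice of $M$.* The children of $(g,v)$ are $(g,v0)$ and $(g,v1)$. Let $S_g$ consist of the $a\in\{0,1\}^{|g|}$ for which some proper prefix has an unusable child. Each level contributes density at most $4\eta$, so $S_g$ has density at most $4\nu\eta<1/Q$. Take the functions $f_g$ from Lemma 6.3. Assign a bit to every usable cell $(g,v)$:

- if $|v|=|g|$, assign $f_g(v)$;
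- if $|v|<|g|$, assign $0$ if the cell has an unusable child, and $1$ otherwise.

For each usable cell, put into $M$ one member of $T_\mu$ that holds the assigned bit there. An assignment contributes to at most one cell, so $M$ holds exactly the assigned bits.

If $a\in S_g$, the shortest prefix of $a$ with an unusable child is itself usable, and it holds $0$. So $M$ reads $0=f_g(a)$. If $a\notin S_g$, all prefixes of $a$ are usable and the proper ones hold $1$. So $M$ again reads $f_g(a)$. Thus $M$ gives each $z\in X$ the value $f(z)$.

*Verification of $\mathrm{Cons}$.* The conjuncts with $i\le J$ hold. For $i>J$, let $Z_b$ be the set of $v\in\{0,1\}^{i-J}$ such that $M$ holds $b$ in $(g,ev)$. If some $Z_b$ is empty, then $\neg\theta_b$ holds. Otherwise, keep exactly those workspace assignments with $(R,C)\in Z_0\times Z_1$. The sets $Z_0,Z_1$ are disjoint and consist of prefixes of members of $V_e$. Hence every pair in $Z_0\times Z_1$ occurs, and $\chi$ holds. ∎

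### 6.4. The defining formula

Let $\delta$ be a purely propositional formula of small length that excludes both $\mu$ and $\omega$. We now check the atom on $T_\delta$.

We use *keys* $(0,c)$, $(1,c,u)$ and $(2,c,u)$, where $u$ is a non-empty string of length at most $n$ or $m$, respectively. A key is encoded as a word by writing its kind, the length of $u$ in binary, $c$, and $u$. The key $(0,c)$ selects a side of the fibre $c$. The other keys describe the prefixes of the values on that side.

For $i\le n$, let $\vec u=p_1\cdots p_i$ and $\vec u\,'=p_1\cdots p_{i-1}\neg p_i$. Define the query
$$\pi_i:=\mathrm{val}_0(0,\vec r)\ \vee\ \Bigl(\mathrm{val}_1(1,\vec r,\vec u)\wedge\bigl(\mathrm{val}_0(1,\vec r,\vec u\,')\vee[\vec r\,\vec u\,'\vec q\,\top\in\vec r\,\vec u\,\vec q\,\delta]\bigr)\Bigr).$$
Define $\pi'_j$ for $j\le m$ in the same way, with $\vec p$ and $\vec q$ exchanged, keys of kind $2$, and first disjunct $\mathrm{val}_1(0,\vec r)$. Put
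$$\mathrm{Test}:=\bigwedge_{i}\bigwedge_{\zeta\in\mathrm{Lit}(p_i)}\langle\pi_i\rangle_{\delta\wedge\zeta}\ \wedge\ \bigwedge_{j}\bigwedge_{\zeta\in\mathrm{Lit}(q_j)}\langle\pi'_j\rangle_{\delta\wedge\zeta},$$
again eliminating anonymity atoms by (2). A witness for a lookup satisfies either $\mu$ or $\neg\zeta$, so it falsifies $\delta\wedge\zeta$. By Lemma 4.2, $\mathrm{Test}$ therefore says that every member of $T_\delta$ satisfies all $\pi_i$ and $\pi'_j$ over $T$. Finally, let
$$\psi(\delta,\mu,\omega):=\bigsqcup_{\text{schemes}}\bigl(\mu\vee(\mathrm{Cons}\wedge\mathrm{Test})\bigr).$$

**Lemma 6.6.**

- *(a) If $T\models\psi(\delta,\mu,\omega)$, then $T_\delta$ satisfies the atom.*
- *(b) If $T_\delta$ satisfies the atom, $T_\mu$, $T_\omega$ and $N$ are as in Lemma 6.5(b), and $3\nu K(T_\delta)\le N/Q'$, then $T\models\psi(\delta,\mu,\omega)$.*

*Proof.* (a) The split discards only members of the store. The remaining store gives no key both values. Fix a fibre $c$ of $T_\delta$. By symmetry, assume that $(0,c)$ is not given the value $0$.

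Let $s,s'$ in this fibre agree on $p_1\cdots p_{i-1}$ and differ on $p_i$. By $\pi_i$ at $s$, the key $(1,c,s(p_1\cdots p_i))$ is given the value $1$, and hence not $0$. So $\pi_i$ at $s'$ holds through its last lookup. This yields a member of the fibre that agrees with $s$ on $p_1\cdots p_i$ and with $s'$ on $\vec q$. By (3), the fibre is a product.

(b) Write $T_\delta=\bigcup_c\{c\}\times A_c\times B_c$. For a fibre with $|A_c|\le|B_c|$, put $f(0,c)=1$. Put $f(1,c,u)=1$ for each non-empty prefix $u$ of a member of $A_c$. If flipping the last bit of such a prefix gives a string $u'$ that is not such a prefix, put $f(1,c,u')=0$. Treat the other fibres symmetrically, with $f(0,c)=0$ and keys of kind $2$.

This defines $f$ on at most $3\nu K(T_\delta)$ keys. Store it by Lemma 6.5(b), and send the rest of $T_\mu$ to the disjunct $\mu$. Since the fibres of $T_\delta$ are products, all the queries hold. ∎

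*Proof of Theorem 6.1.* Let $w$ be least such that
$$\sigma:=\sqrt{2(\nu+1)/2^w}\ \le\ \frac1{48\nu Q'}.$$
Then $2^w$ is small and at least $4Q'$. We give two formulas that entail the atom, and show that every team satisfying the atom satisfies one of them. Their Boolean disjunction is the required definition.

*Teams of weight less than $2^w$.* With fingerprints of length $2w+\lceil\log\nu\rceil$, put
$$\varphi_1:=\bigsqcup_e\bigwedge_v\Bigl((\rho_e(\vec r)=v)\hookrightarrow\bigl(\mathrm{con}(\vec r)\wedge(\vec p\perp\vec q)\bigr)\Bigr).$$
This formula has small length and entails the atom. A team of weight less than $2^w$ has fewer than $2^w$ fibres. Some seed separates them, so the team satisfies $\varphi_1$.

*Teams of weight at least $2^w$.* Now use fingerprints of length $w$, ordered as binary numbers. For a seed $e$, sets $I,I'\subseteq\{0,1\}^w$ of size at most two, and $0\le\vartheta\le2^w$, let
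$$\begin{aligned}\delta&:=\rho_e(\vec r\vec p)\in I\ \wedge\ \rho_e(\vec r\vec q)\in I',\\ \mu&:=\rho_e(\vec r\vec p)\notin I\ \wedge\ \rho_e(\vec r\vec p)<\vartheta,\\ \omega&:=\rho_e(\vec r\vec p)\notin I\ \wedge\ \rho_e(\vec r\vec p)\ge\vartheta.\end{aligned}$$
These are mutually exclusive purely propositional formulas of small length. Put
$$\varphi_2:=\bigsqcup_e\ \bigwedge_{I,I'}\ \bigsqcup_\vartheta\ \psi(\delta,\mu,\omega).$$
Its length is $2^{k/2+O(\ell)}$. If $T\models\varphi_2$, then for the witnessing seed any two members of $T$ lie in a common $T_\delta$. So $T$ satisfies the atom by Lemma 6.6(a).

Conversely, let $T=\bigcup_c\{c\}\times A_c\times B_c$ have weight $K\ge2^w$. In each fibre, choose a matching between $A_c$ and $B_c$ that covers the smaller set. Let $\Delta\subseteq T$ be the union of these matchings. Then $|\Delta|=K$. The strings $cx$ of its members are pairwise distinct, and so are the strings $cy$.

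Partition $\Delta$ once by $\rho_e(cx)$ and once by $\rho_e(cy)$. For a random seed, the expected sum of the squared class sizes in both partitions is at most
$$2\bigl(K+K^2\nu/2^w\bigr)\le\sigma^2K^2.$$
Fix a seed for which every class has size at most $\sigma K$, and consider any $I,I'$.

Each fibre of $T_\delta$ is obtained by restricting the two factors, so $T_\delta$ satisfies the atom. The fibres with $|A_c|\le|B_c|$ contribute at most $2\sigma K$ to its weight, because every value $cx$ from these fibres occurs in $\Delta$. The same bound holds for the other fibres. Thus $K(T_\delta)\le4\sigma K$.

At most $2\sigma K$ members of $\Delta$ have $\rho_e(cx)\in I$. Take the least $\vartheta$ with $|\Delta_\mu|\ge K/4$. Then $|\Delta_\omega|\ge(3/4-3\sigma)K\ge K/4$. The team $T_\omega$ satisfies the atom. It contains the matchings in $\Delta_\omega$, so its weight is at least $K/4$.

With $N=K/4$, we have $N\ge Q'$ and $3\nu K(T_\delta)\le12\nu\sigma K\le N/Q'$. Lemma 6.6(b) applies, and $T\models\varphi_2$. ∎

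*Proof of Theorem 1.1.* The lower bounds in Table 1 are Theorem 3.1. The polynomial entries follow from Theorem 4.1. For class $\mathsf C$, note that a set in this class either contains $\perp_c$, or meets both $\{\mathrm{dep},\mid\}$ and $\{\subseteq,\Upsilon,\perp\}$. The other upper bounds are Proposition 5.1 and Theorems 5.2 and 6.1.

If the class of $\mathcal D$ is at most that of $\mathcal D'$, replace each atom by its polynomial definition from Theorem 4.1. Otherwise, Table 1 shows that some atom in $\mathcal D$ needs exponential length in $\mathrm{PL}[\mathcal D']$. ∎

## 7. Conclusion

We determined the exponential growth rate of every standard atom of dependency over every extension of the existential fragment by such atoms. The lower bounds for inclusion, anonymity and independence survive the addition of downward closed atoms. Those for dependence and exclusion survive the addition of inclusion and anonymity atoms, while pure independence atoms halve their exponent. One atom from each of the classes $\mathsf D$ and $\mathsf U$ suffices to define all atoms polynomially.

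Some lower-order gaps remain. We have not closed the factor $n$ for inclusion and exclusion, the polynomial factor for independence over $\mathsf U$, or the subexponential factor in the entries marked †. The exact order for anonymity remains open when $m>2^{\varepsilon n}$. Our upper bounds also rely on compound arguments in atoms, so the classification may differ if only variables are allowed as arguments. Finally, it would be interesting to know whether the logics in class $\mathsf C$ are exponentially less succinct than team logic with unrestricted negation.
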